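\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\PWS}{\textnormal{\textsc{Pinwheel Scheduling}}}
\newcommand{\PWC}{\textnormal{\textsc{Pinwheel Covering}}}
\newcommand{\kV}{\textnormal{\ensuremath{k}\textsc{-Visits}}}
\newcommand{\twoV}{\textnormal{2\textsc{-Visits}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{High-Multiplicity Pinwheel Scheduling is EXPSPACE-complete,\\ even with a Constant Number of Distinct Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
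\maketitle

\begin{abstract}
\PWS\ asks whether a set of tasks can be executed forever, one per time unit, so that each task $i$ occurs in every $d_i$ consecutive time units. The problem is easy for two distinct deadlines [Holte et al., 1992]. It was recently shown to be PSPACE-complete by a reduction that uses an unbounded number of distinct deadlines [Fotakis et al., 2026]. We prove that there is a \emph{fixed} finite set of tasks $D_0$ for which the following question is EXPSPACE-complete: given $m$ and $a$ in binary, is $D_0$ still schedulable after adding $m$ tasks with deadline $a$? This determines the complexity of \PWS\ with multiplicities written in binary, and shows unconditionally that this version has no polynomial-time algorithm. For explicitly listed tasks, it rules out XP algorithms parameterized by the number of distinct deadlines, unless $\mathrm{E}=\mathrm{ESPACE}$. We also show that it is undecidable whether all instances of a given one-parameter linear family are schedulable. The same results hold for \PWC.
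\end{abstract}

\section{Introduction}

In \PWS, posed by Holte, Mok, Rosier, Tulchinsky and Varvel~\cite{Holte89} in 1989, one machine must serve recurring unit-length tasks, and the gap between two executions of a task may never exceed its deadline. Two of the oldest questions about the problem have now been answered. Kawamura~\cite{Kawamura} proved that density at most $5/6$ guarantees a schedule. Fotakis et al.~\cite{PSPACE} proved that the problem is PSPACE-complete when the tasks are listed one by one, following NP-hardness proofs by Kleinberg and Mishra~\cite{KM} and by Kobayashi, Lin and Swernofsky~\cite{KLS}.

A third line of work, almost as old, concerns instances with many tasks but \emph{few distinct deadlines}. With two distinct deadlines, a schedule exists exactly when the density is at most $1$~\cite{Holte92}. With three, density at most $5/6$ was shown to suffice long before the general case~\cite{LinLin}. Such instances are naturally written in the \emph{compact} encoding, which lists each deadline once together with its multiplicity in binary. This encoding already appears in~\cite{Holte89}. Its complexity was only known to lie between PSPACE-hardness~\cite{PSPACE} and membership in EXPSPACE. To our knowledge, no hardness was known for any constant number of distinct deadlines.

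Kanellopoulos, Mitropoulos, Pergaminelis and Tolias~\cite{Source} recently studied this parameter, the \emph{number of numbers}, for the finite variant \twoV. They gave a randomized polynomial-time algorithm for every constant value of the parameter, and conjectured fixed-parameter tractability. One might hope for a similar result in the infinite version. Tasks with equal deadlines are interchangeable, and bin packing, for example, is polynomial for a constant number of item sizes even in the compact encoding~\cite{GR}.

We show that the opposite holds. \PWS\ is EXPSPACE-complete in the compact encoding, and remains so when the whole instance is fixed except for one deadline and its multiplicity.

\subsection{Related Work}\label{subsec:related}

Holte et al.~\cite{Holte89} claimed NP-hardness for the compact encoding; see~\cite{PSPACE} for the history of this claim. The reductions of~\cite{KM,KLS,PSPACE} all use a number of distinct deadlines that grows with the input. On the positive side, G\k{a}sieniec, Smith and Wild~\cite{GSW} showed that \PWS\ is FPT in the number of \emph{tasks}. Parameterization by the number of numbers is due to Fellows, Gaspers and Rosamond~\cite{FGR}, and the \kV\ problem to Kanellopoulos et al.~\cite{kVisits}. For \PWC~\cite{Covering}, the strongest hardness result we know of is strong NP-hardness, inherited from the dense case~\cite{KLS}.

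The closest earlier work is that of Fotakis et al.~\cite{PSPACE}, and our reduction has the same general plan. The following ideas appear there:
\begin{itemize}
\item starting from periodic satisfiability;
\item dividing time into \emph{days} and \emph{hours}, so that a deadline bounds how far the hour of a task may rise;
\item labeling each hour with a private prime;
\item fixing the order of the labeled hours, up to reflection, by tasks that may rise by only one hour, analyzed in windows found by the Chinese remainder theorem.
\end{itemize}
We adopt their terminology, but use none of their lemmas.

Periodic satisfiability was introduced by Orlin~\cite{Orlin}, and versions with binary offsets were studied by Marathe et al.~\cite{Marathe}. Passing the input to a fixed local system through a single length is an idea from tiling theory; see Gottesman and Irani~\cite{GI}, and Jeandel and Vanier~\cite{JV}. We prove the variant that we need.

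\subsection{Our Contributions}

Our main results are the following.
\begin{enumerate}
\item There is a fixed multiset $D_0$ such that it is EXPSPACE-complete to decide, given $m$ and $a$ in binary, whether $D_0$ together with $m$ tasks of deadline $a$ is schedulable (Theorem~\ref{thm:main}). Hence compact \PWS\ is EXPSPACE-complete, and provably lies outside PSPACE.
\item There is a constant $p$ such that \PWS\ with $p$ distinct deadlines and unary input is in P if and only if $\mathrm{E}=\mathrm{ESPACE}$ (Corollary~\ref{cor:xp}). The lower bound transfers to \kV\ with $k$ given in binary (Corollary~\ref{cor:kv}).
\item Schedulability of a whole linear family of instances is undecidable (Corollary~\ref{cor:undec}). Also, with a constant number of distinct deadlines, all linear in the number $n$ of tasks, the shortest periodic schedule can have length $2^{\Omega(n)}$ (Corollary~\ref{cor:period}).
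\item The results for \PWS\ also hold for \PWC\ (Theorem~\ref{thm:covering}).
\end{enumerate}
The multiset $D_0$ and the constant $p$ are very large, and we make no attempt to reduce them. All of the results come from one chain of reductions:
\[
\text{automaton}\xrightarrow{\text{Lem.~\ref{lem:delay}}}\text{delay system}\xrightarrow{\text{Lem.~\ref{lem:formula}}}\text{periodic formula}\xrightarrow{\text{Lem.~\ref{lem:walks}}}\text{walks}\xrightarrow{\text{Thm.~\ref{thm:simulation}}}\PWS.
\]

In Section~\ref{sec:formula} we encode a space-bounded computation in a fixed periodic formula. The input enters only through the offset of one literal.

In Section~\ref{sec:walks} we turn the formula into a packing problem for walks. Each occurrence of a variable becomes one type of walk, so the long offset affects only one type. In the final instance, the many tasks of this type act as a delay line that holds the tape of the machine.

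In Section~\ref{sec:pinwheel} we realize the packing problem using deadlines alone. The length of a day must stay constant while the delay line grows without bound. It is therefore not enough to show that deviations from the intended day structure are rare. Our main lemma (Lemma~\ref{lem:rigid}) shows that a periodic schedule has no deviations at all, whatever the length of the delay line.

In Section~\ref{sec:results} we derive the results above, and in Section~\ref{sec:covering} we treat covering.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\mathrm{E}=\mathrm{TIME}(2^{O(n)})$ and $\mathrm{ESPACE}=\mathrm{SPACE}(2^{O(n)})$. An execution of a task is called a \emph{visit}.

\subsection{Problem Definitions}

\begin{definition}[\PWS]
The input is a multiset $D=\{d_1,\dots,d_n\}$ of positive integers. A \emph{schedule} assigns one task in $[n]$ to every time $t\in\Z$, so that task $i$ is visited at least once in every $d_i$ consecutive times. The question is whether a schedule exists.
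\end{definition}

The \emph{explicit} encoding lists $d_1,\dots,d_n$ in binary, and the \emph{unary} encoding lists them in unary. The \emph{compact} encoding lists the distinct deadlines and their multiplicities, both in binary.

\begin{definition}[\kV~\cite{kVisits}]
Given $D$ and $k$, decide whether some sequence of length $kn$ visits every task exactly $k$ times, so that each visit of task $i$ comes at most $d_i$ positions after its previous visit (after position $0$, for the first visit).
\end{definition}

\subsection{Synopsis of previous results}

\begin{theorem}[Holte et al.~\cite{Holte89}]\label{thm:holte}
\PWS\ is in $\mathrm{PSPACE}$ in the explicit encoding. Every schedulable instance has a periodic schedule.
\end{theorem}

In particular, it does not matter whether time is indexed by $\mathbb N$ or by $\Z$. Expanding the multiplicities shows that the compact version is in EXPSPACE.

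\begin{lemma}[{\cite[Sections~2.2.3 and~5.3]{Source}}]\label{lem:finite}
If $k>\prod_i d_i$, then $D$ is a yes-instance of \kV\ if and only if it is a yes-instance of \PWS.
\end{lemma}

\section{Periodic formulas with one long offset}\label{sec:formula}

By an \emph{automaton} $\A$ we mean a deterministic linear-bounded automaton with unary input. We say that $\A$ \emph{accepts $d$} if it accepts the input $1^d$.

\subsection{From automata to delay systems}

\begin{definition}[Delay system]
A \emph{delay system} $\G$ is a finite directed graph in which every vertex $q$ has two labels, $\mathrm{in}(q)$ and $\mathrm{out}(q)$, from a finite set $\Gamma$. For $M\ge1$, an \emph{$M$-run} is a walk $(q_k)_{k\in\Z}$ in $\G$ with $\mathrm{in}(q_{k+M})=\mathrm{out}(q_k)$ for all $k$.
\end{definition}

\begin{lemma}\label{lem:delay}
From an automaton $\A$ one can compute a delay system $\G$ such that, for all $M\ge1$:
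\begin{enumerate}
\item If $\A$ accepts $M$, then $\G$ has an $M$-run.
\item If $\G$ has an $M$-run, then $\A$ accepts some $d$ such that $M/d$ is an odd integer. If the run has period $\tau$, then moreover $\tau\ge2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the configurations of $\A$ on input $1^d$ as words of length $d$ over an alphabet of size $c\ge2$, and let each halting configuration be its own successor. Then $\A$ accepts $d$ exactly when its configuration after $c^d-1$ steps is accepting.

A \emph{row} is a word of length $d$, over a product alphabet $\Sigma$, that holds a configuration and a $d$-digit counter in base $c$. A row $u'$ \emph{follows} a row $u$ in two cases:
\begin{itemize}
\item The counter of $u$ is below $c^d-1$, and $u'$ arises by incrementing it and making one step of $\A$.
\item The counter of $u$ equals $c^d-1$, its configuration is accepting, and $u'$ holds the initial configuration and the counter $0$.
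\end{itemize}
In a two-sided sequence of rows, each following the previous one, the counter runs cyclically through all $c^d$ values. Such a sequence therefore exists if and only if $\A$ accepts $d$. A finite automaton that reads two rows in parallel can check whether one follows the other.

Consider sequences of bits $\mu_k,\nu_k,\varphi_k$ and of letters $u_k,u_k^-\in\Sigma$, indexed by $k\in\Z$. Call $k$ a \emph{mark} if $\mu_k=1$. We impose three conditions.
\begin{enumerate}
\item[(C1)] For all $k$: $\ \mu_{k+M}=\mu_k$, $\ \nu_{k+M}=\nu_{k-1}$, $\ \varphi_{k+M}=1-\varphi_k$, and $u^-_{k+M}=u_k$.
\item[(C2)] $\varphi_k\ne\varphi_{k-1}$ if and only if $k$ is a mark.
\item[(C3)] If $k<k'$ are consecutive marks, then exactly one $j$ with $k\le j\le k'$ has $\nu_j=1$, and the row $u_k\cdots u_{k'-1}$ follows the row $u^-_k\cdots u^-_{k'-1}$.
\end{enumerate}
By (C1) and (C2) there is a mark, and the set of marks has period $M$. Conditions (C2) and (C3) can then be checked by a finite automaton that reads from left to right and restarts at each mark. Let the vertex $q_k$ of $\G$ record the symbols at position $k$, the bit $\nu_{k-1}$, and the state of this automaton. Let the edges be the consistent transitions, and put
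\[
\mathrm{out}(q_k)=(\mu_k,\nu_{k-1},1-\varphi_k,u_k),\qquad \mathrm{in}(q_k)=(\mu_k,\nu_k,\varphi_k,u_k^-).
\]
The $M$-runs of $\G$ correspond to the sequences that satisfy (C1)--(C3).

Suppose that $\A$ accepts $M$. Put the marks at the multiples of $M$, let $\nu_k=1$ at the multiples of $M+1$, and let $\varphi_k=\lfloor k/M\rfloor \bmod 2$. Between the marks, write a two-sided sequence of rows of length $M$. This gives an $M$-run.

Conversely, take an $M$-run, and let $k$ and $k+d$ be consecutive marks. Their translates by multiples of $M$ are also consecutive marks. The sequence $\nu$ has period $M+1$, which is coprime to $M$. Hence, by (C3), \emph{every} $d+1$ consecutive integers contain exactly one $j$ with $\nu_j=1$. This determines $d$ from $\nu$, so all gaps between marks equal $d$, and $d$ divides $M$. The bit $\varphi$ flips $M/d$ times in $M$ steps, so $M/d$ is odd.

The rows starting at $k+jM$, for $j\in\Z$, each follow the previous one, so $\A$ accepts $d$. If the run has period $\tau$, the rows at $k$ and $k+\tau M$ are equal. Their counters then show that $c^d$ divides $\tau$.
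\end{proof}

\subsection{From delay systems to periodic formulas}

\begin{definition}[Periodic formula]
A \emph{periodic formula} has variables $x_1,\dots,x_r$ and clauses $C_1,C_2,\dots$. Each clause is a set of \emph{occurrences}. An occurrence $e$ has a variable $x_{i(e)}$, a clause $C_{j(e)}$, a sign, and an integer \emph{offset} $h_e\ge0$. An assignment gives a truth value $x_i(\kappa)$ for all $i\in[r]$ and $\kappa\in\Z$. It is \emph{satisfying} if, for every clause and every $\kappa$, some occurrence $e$ in the clause has a sign that agrees with $x_{i(e)}(\kappa-h_e)$.
\end{definition}

\begin{lemma}\label{lem:formula}
From a delay system $\G$ one can compute an integer $\lambda\ge1$ and a family of periodic formulas $\Phi_M$, $M\ge1$, with the following properties.
\begin{enumerate}
\item Each clause has one, two or three occurrences, on distinct variables. Each variable has exactly two positive occurrences and one negative occurrence.
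\item One occurrence, denoted by $*$, has offset $\lambda M$. All other offsets are $0$ or $1$, and nothing else depends on $M$.
\item $\Phi_M$ is satisfiable if and only if $\G$ has an $M$-run. A satisfying assignment with period $\tau$ yields an $M$-run with period $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Gamma$ with $[\lambda]$. Replace each vertex $q$ by a path $(q,1),\dots,(q,\lambda)$, and each edge $q\to q'$ by an edge $(q,\lambda)\to(q',1)$. Call $(q,\mathrm{out}(q))$ \emph{sending} and $(q,\mathrm{in}(q))$ \emph{receiving}. The $M$-runs correspond to the two-sided walks of the new graph in which every sending vertex is followed, $\lambda M$ steps later, by a receiving vertex.

Introduce one variable for each vertex of the new graph, and two variables $\mathit{snd}$ and $\mathit{rcv}$. Clauses with offsets $0$ and $1$ express three requirements: exactly one vertex is chosen at each position, consecutive vertices are joined by an edge, and $\mathit{snd}$ and $\mathit{rcv}$ tell whether the chosen vertex is sending or receiving. Split long clauses in the usual way with fresh variables, and list every resulting clause twice. Then add the single clause
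\[
\neg\mathit{snd}(\kappa-\lambda M)\ \vee\ \mathit{rcv}(\kappa).
\]

Every variable now has at least two occurrences. Following Tovey~\cite{Tovey}, give each occurrence its own copy of the variable, and force the copies to be equal by a cycle of implications with offset $0$. Each copy then occurs in three different clauses, at least once with each sign. Negating the copies that have two negative occurrences completes the construction.
\end{proof}

\section{From periodic formulas to walks}\label{sec:walks}

We use the following model, which is a variant of \emph{Daily Scheduling with Breaks}~\cite{PSPACE} with a calendar of three days.

\begin{definition}[Walk]
A \emph{slot} is a pair $(k,y)$ of integers, a \emph{day} and an \emph{hour}, with $k\equiv y\pmod3$. For positive integers $b\equiv\delta\equiv1\pmod3$, a \emph{$(b,\delta)$-walk} is a sequence of slots $(k_0+ib,\,y_i)$, $i\in\Z$, with $y_{i+1}-y_i\le\delta$ for all $i$.
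\end{definition}

Let $\Phi_M$ be as in Lemma~\ref{lem:formula}, and let $E$ be its set of occurrences. We give each variable, clause and occurrence a \emph{level}:
\[
\alpha_i=A+i,\qquad \beta_j=A+2r(j+1),\qquad \gamma_e=2\alpha_{i(e)}-\beta_{j(e)}.
\]
The constant $A$ is chosen so that all levels are positive. Put
\[
V_e=\beta_{j(e)}-\alpha_{i(e)}=\alpha_{i(e)}-\gamma_e .
\]
The levels $\gamma_e$ are distinct and lie below all the $\alpha_i$, which lie below all the $\beta_j$. The difference $\beta_j-\alpha_i$ determines the pair $(i,j)$.

The set $H$ consists of the following hours.
\begin{itemize}
\item Each occurrence $e$ has one hour, its \emph{anchor} $60\gamma_e$.
\item Each variable $x_i$ has the three hours $60\alpha_i+1-3\rho$, with \emph{costs} $\rho\in\{0,3,6\}$.
\item Each clause $C_j$ has $|C_j|$ hours $60\beta_j+2+3\rho'$, whose \emph{costs} $\rho'$ are the first $|C_j|$ terms of the list $5,0,1$.
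\end{itemize}
Thus $|H|=3|E|$. For each variable, let $\theta_e=5$ for its first positive occurrence, $\theta_e=8$ for its second, and $\theta_e=7$ for its negative occurrence. A \emph{walk of type $e$} is a $(b_e,\delta_e)$-walk with all hours in $H$, where
\[
b_e=3h_e+1,\qquad \delta_e=60V_e+3\theta_e+1 .
\]
Only $b_*$ depends on $M$, and $b_e\in\{1,4\}$ for $e\ne*$.

Since $b_e\equiv1\pmod3$, a walk of type $e$ splits into \emph{rounds}. A round visits an anchor, then an hour of a variable, then an hour of a clause. The step to the next round goes down and is always allowed.

\begin{observation}\label{obs:round}
Consider a round with levels $\gamma,\alpha,\beta$ and costs $\rho,\rho'$. Its two steps are allowed for type $e$ exactly when
\[
20(\alpha-\gamma-V_e)\le\theta_e+\rho\qquad\text{and}\qquad 20(\beta-\alpha-V_e)+\rho+\rho'\le\theta_e .
\]
Since $\theta_e+\rho<20$, this forces $\alpha-\gamma\le V_e$ and $\beta-\alpha\le V_e$. Call the round \emph{tight} if both are equalities. A tight round uses the anchor, the variable and the clause of $e$ itself, and it is allowed if and only if $\rho+\rho'\le\theta_e$.
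\end{observation}

Fix an integer $W$ larger than all levels, and put $w_e=W+1-2V_e>0$ and $w=\sum_e w_e$. The \emph{load} of a family with $n_e$ walks of each type $e$ is $\sum_e w_e\,n_e/b_e$.

\begin{lemma}\label{lem:walks}
\begin{enumerate}
\item If $\Phi_M$ is satisfiable, then the slots with hours in $H$ can be partitioned into walks, with exactly $b_e$ walks of each type $e$.
\item Consider a family of disjoint walks with types in $E$, each invariant under a shift by $3\tau$ days. Its load is at most $w$. If the load equals $w$, then $\Phi_M$ has a satisfying assignment with period $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We assign one slot to each occurrence on every day.
\begin{itemize}
\item On day $3\kappa$, each occurrence takes its anchor.
\item On day $3\kappa+1$, the first positive, second positive and negative occurrences of $x_i$ take the hours of $x_i$ with costs $(0,3,6)$ if $x_i(\kappa)$ is true, and $(3,6,0)$ otherwise.
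\item On day $3\kappa+2$, one occurrence that satisfies $C_j$ at $\kappa$ takes the hour of $C_j$ with cost $5$. The other occurrences of $C_j$ take its other hours.
\end{itemize}
Split the slots of $e$ into $b_e$ sequences according to the day modulo $b_e$. A round that reaches the clause on day $3\kappa+2$ was at the variable on day $3(\kappa-h_e)+1$. A true occurrence has $\rho+5\le\theta_e$, and a false one has $\rho+1\le\theta_e$. By Observation~\ref{obs:round}, these sequences are walks of type $e$.

(2): Give weight $\gamma$ to an anchor of level $\gamma$, weight $1$ to each variable hour, and weight $W-\beta$ to a clause hour of level $\beta$. All weights are positive. Each variable and each clause has as many hours as occurrences, so the total weight of $H$ is $w$.

A round of type $e$ has weight $W+1-(\beta-\gamma)\ge w_e$, with equality only if it is tight. In $3\tau$ days the available slots weigh $\tau w$, and a walk of type $e$ makes $\tau/b_e$ rounds. Hence the load is at most $w$. If it equals $w$, then every slot is used and every round is tight.

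Assume this is the case. Every slot at the anchor of $e$ is then used by a walk of type $e$. So a round of type $e$ starts on every day divisible by $3$. Consequently, on each day $3\kappa+1$ the hours of every variable are in bijection with its occurrences. The same holds for every clause on each day $3\kappa+2$.

Let $x_i(\kappa)$ be false if the negative occurrence of $x_i$ takes the hour of cost $0$ on day $3\kappa+1$, and true otherwise. This assignment has period $\tau$. Fix a clause and a day $3\kappa+2$, and let $e$ take the hour of cost $5$. On day $3(\kappa-h_e)+1$, this walk took an hour of cost $\rho\le\theta_e-5$. There are three cases.
\begin{itemize}
\item If $e$ is negative, then $\rho=0$, so the variable is false.
\item If $e$ is the first positive occurrence, then $\rho=0$, so the variable is true.
\item If $e$ is the second positive occurrence, then $\rho\in\{0,3\}$. The first positive occurrence always has cost at most $5$, so it takes the other of these two hours. The negative occurrence has cost $6$, so the variable is true.
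\end{itemize}
In each case $e$ satisfies the clause at $\kappa$.
\end{proof}

\section{From walks to \PWS}\label{sec:pinwheel}

The goal of this section is the following theorem.

\begin{theorem}[Main reduction]\label{thm:simulation}
From an automaton $\A$ one can compute a multiset $D_0$ and positive integers $m_0,m_1,a_0,a_1$ with the following property. Let $D(M)$ consist of $D_0$ and $m_0+m_1M$ tasks with deadline $a_0+a_1M$. Then, for all $M\ge1$:
\begin{enumerate}
\item If $\A$ accepts $M$, then $D(M)$ is schedulable.
\item If $D(M)$ has a schedule with period $T$, then $\A$ accepts some $d$ such that $M/d$ is an odd integer and $T\ge2^d$.
\end{enumerate}
\end{theorem}

\subsection{The construction}

Obtain $\Phi_M$ from $\A$ by Lemmas~\ref{lem:delay} and~\ref{lem:formula}, and let $H,b_e,\delta_e,w_e,w$ be as in Section~\ref{sec:walks}. Put $N=\max H$, $\Delta=\max_e\delta_e$ and $s=40N^2w$. We fix the following numbers, none of which depends on $M$.
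\begin{itemize}
\item Distinct primes $s_1,\dots,s_N\ge s$, all congruent to $1$ modulo $3$, and $S=4s_1\cdots s_N$.
\item An integer $P_0\ge N(\Delta+1)$ with $P_0\equiv2\pmod3$.
\item An integer $q\ge2NP_0$ with $q\equiv1\pmod3$, and $P=qP_0$.
\end{itemize}
Note that $S\equiv1$ and $P\equiv2\pmod 3$.

We identify each slot $(k,y)$, $y\in[N]$, with the time
\begin{equation}\label{eq:time}
t=(kP+y)/3 .
\end{equation}
This is a bijection onto the times $t$ with $3t\bmod P\in[N]$. For $z\in\Z_S$ and $y\in[N]$, the \emph{cell} $(z,y)$ consists of the slots $(k,y)$ with $k\equiv z\pmod S$. As a set of times, a cell is one residue class modulo $PS$.

A \emph{moving task} with parameters $(b,\delta)$ is a task with deadline $(bP+\delta)/3$. By~\eqref{eq:time}, such a task meets its deadline if it follows a $(b,\delta)$-walk. All other tasks are called \emph{rigid}.

Call $z\in\Z_S$ \emph{good} if $z\not\equiv0,1\pmod{s_y}$ for all $y\in[N]$. The number of good residues is $G=4\prod_y(s_y-2)$. The instance $D(M)$ has six kinds of tasks. For the last four kinds we also specify some \emph{reserved} cells.
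\begin{enumerate}
\item \emph{Heavy walls:} $P_0-N$ rigid tasks with deadline $P_0$.
\item \emph{Light walls:} $N(q-1)$ rigid tasks with deadline $P$.
\item \emph{Labels} of each $y\in[N]$: rigid tasks with deadline $Ps_y$. If $y\in H$ there is one label, and we reserve the cells $(z,y)$ with $z\equiv1\pmod{s_y}$. If $y\notin H$ there are $s_y-1$ labels, and we reserve the cells $(z,y)$ with $z\not\equiv0\pmod{s_y}$.
\item The \emph{tie} of each $y\in[N-2]$: one moving task with parameters $(4s_ys_{y+1}s_{y+2},\,1)$. We reserve the cells $(z,y')$ with $y\le y'\le y+2$, $z\equiv0\pmod{s_ys_{y+1}s_{y+2}}$ and $z\equiv y\pmod4$.
\item \emph{Carriers} of each type $e\in E$: $Gb_e$ moving tasks with parameters $(Sb_e,\delta_e)$. For all carriers together we reserve the cells $(z,y)$ with $z$ good and $y\in H$.
\item \emph{Fillers:} one rigid task with deadline $PS$ for each cell not reserved so far. We reserve that cell for it.
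\end{enumerate}
No cell is reserved twice. Indeed, two ties that share an hour use different residues modulo $4$, and all other pairs are separated modulo some $s_y$.

Only the carriers of type $*$ depend on $M$. There are $G(3\lambda M+1)$ of them, and their deadline is $\lambda SP\cdot M+(SP+\delta_*)/3$. So $D(M)$ has the form required by Theorem~\ref{thm:simulation}.

The \emph{rate} of a rigid task is the inverse of its deadline. The rate of a moving task with parameters $(b,\delta)$ is $3/(bP)$, which is slightly more than the inverse of its deadline.

\begin{observation}\label{obs:rates}
The walls have total rate $1-N/P$. Each of the other kinds has total rate equal to the number of its reserved cells divided by $PS$; for the carriers this uses $|H|=3|E|$. Hence all rates sum to $1$, and the moving tasks have total rate at most $N/P$.
\end{observation}

The following map relates the carriers to the walks of Section~\ref{sec:walks}. Represent $z\in\Z_S$ by an integer divisible by $3$. Then
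\begin{equation}\label{eq:scale}
(k,y)\mapsto(z+Sk,\,y)
\end{equation}
maps the slots bijectively onto the slots whose day is congruent to $z$ modulo $S$. Under this map, $(b_e,\delta_e)$-walks correspond to $(Sb_e,\delta_e)$-walks.

\subsection{From assignments to schedules}

\begin{lemma}\label{lem:complete}
If $\Phi_M$ is satisfiable, then $D(M)$ is schedulable.
\end{lemma}

\begin{proof}
Give the heavy walls the $P_0-N$ residue classes modulo $P_0$ on which $3t\bmod P_0\notin[N]$. Give the light walls the remaining $N(q-1)$ classes modulo $P$ on which $3t\bmod P\notin[N]$. The times that are left are exactly the slots.

The cells reserved for the labels and fillers split into one residue class for each such task, modulo its deadline.

The cells of the tie of $y$ contain one slot on every $b$-th day, where $b=4s_ys_{y+1}s_{y+2}\equiv1\pmod3$. The hours of these slots run cyclically through $y,y+1,y+2$, so they form a $(b,1)$-walk.

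Finally, for each good $z$, apply~\eqref{eq:scale} to the partition of Lemma~\ref{lem:walks}(1). This fills the cells reserved for the carriers and uses $Gb_e$ carriers of each type $e$.
\end{proof}

\subsection{From schedules to assignments}

Fix a schedule of $D(M)$ with period $T$. If a moving task with parameters $(b,\delta)$ is visited at the times $\dots<t_0<t_1<\cdots$, define its \emph{heights} by
\[
y_i=3t_i-ibP .
\]
Its deadline, together with $bP\equiv2\pmod3$, gives
\begin{equation}\label{eq:heights}
y_{i+1}-y_i\le\delta,\qquad y_{i+1}-y_i\equiv1\pmod3,\qquad y_i\equiv3t_i\pmod P .
\end{equation}
We state the key lemma now and prove it in Section~\ref{subsubsec:rigid}.

\begin{lemma}[Main Lemma]\label{lem:rigid}
In every periodic schedule of $D(M)$:
\begin{enumerate}
\item Each rigid task occupies exactly one residue class modulo its deadline.
\item The heights of each moving task form a periodic sequence, and any two of them differ by less than $P_0$.
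\end{enumerate}
\end{lemma}

The next lemma shows that the labels are in the intended order.

\begin{lemma}\label{lem:order}
After translating and possibly reversing time, the labels of each $y\in[N]$ are visited only at slots with hour $y$, and each moving task with parameters $(b,\delta)$ follows a $(b,\delta)$-walk with hours in $[N]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, the walls fill $P-N$ residue classes modulo $P$, and every label lies within one of the other $N$ classes. Labels of different $y$ cannot share such a class. Their deadlines have greatest common divisor $P$, so they would collide. Hence each of the $N$ classes contains the labels of exactly one $y$. Let $\pi(y)\in\Z_P$ be the value of $3t$ on this class.

\begin{claim}\label{claim:tie}
For each $y\in[N-2]$, the residues $\pi(y),\pi(y+1),\pi(y+2)$ are consecutive, in some order.
\end{claim}

\begin{claimproof}
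Let $Y$ be the set of heights of the tie of $y$, and let $b=4s_ys_{y+1}s_{y+2}$. By Lemma~\ref{lem:rigid}, the elements of $Y$ are distinct modulo $P$. So each $u\in Y$ is congruent to $\pi(\sigma)$ for some $\sigma=\sigma(u)$, and the map $u\mapsto\sigma(u)$ is injective. Call $u$ \emph{foreign} if $\sigma(u)\notin\{y,y+1,y+2\}$.

By~\eqref{eq:heights}, a height $u$ can occur only at indices $i$ from one residue class modulo $3$. For such an $i$, a visit at height $u$ would take place at time $(u+ibP)/3$. These times form a progression with difference $bP$, inside the class modulo $P$ that contains the labels of $\sigma(u)$. If $u$ is foreign, then $b$ is coprime to $s_{\sigma(u)}$. Hence a label of $\sigma(u)$ occupies this time whenever $i$ also lies in a certain residue class modulo $s_{\sigma(u)}$. We then say that $u$ is \emph{blocked} at $i$.

Fix $j\in\{0,1\}$. The primes $s_{\sigma(u)}$ are distinct. By the Chinese remainder theorem, there is an $i\equiv j\pmod3$ such that every foreign height is blocked at the only index among $i,i+1,i+2$ at which it could occur. So none of $y_i,y_{i+1},y_{i+2}$ is foreign.

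These three heights are distinct modulo $3$, and $Y$ has at most three heights that are not foreign. Thus there are exactly three, say $u_0,u_1,u_2$, where $u_\ell$ occurs at indices congruent to $\ell$ modulo $3$. The case $j=0$ shows that the tie makes the steps $u_0\to u_1\to u_2$. The case $j=1$ shows that it makes the step $u_2\to u_0$.

The three differences sum to $0$. By~\eqref{eq:heights}, each is at most $1$ and congruent to $1$ modulo $3$. They are therefore $1,1,-2$ in some order, and $u_0,u_1,u_2$ are consecutive integers.
\end{claimproof}

Write $I_y=\{\pi(y),\pi(y+1),\pi(y+2)\}=\{c_y,c_y+1,c_y+2\}$. The sets $I_y$ and $I_{y+1}$ share exactly two elements, so $c_{y+1}=c_y\pm1$. Since $I_{y+2}\ne I_y$, the sign is the same for all $y$. Reversing time gives another periodic schedule and negates $\pi$, so we may assume that the sign is positive.

For $y\le N-3$, we then have $\{\pi(y)\}=I_y\setminus I_{y+1}=\{c_y\}$ and $\{\pi(y+3)\}=I_{y+1}\setminus I_y=\{c_y+3\}$. As $N\ge6$, it follows that $\pi(y)=c_1+y-1$ for all $y\in[N]$. Since $3$ is invertible modulo $P$, a translation of time makes $\pi(y)=y$.

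All heights of a moving task now lie in $[N]+P\Z$. They differ by less than $P_0\le P-N$, so they lie in a single interval $[N]+k_0P$. Thus $3t_i=(k_0+ib)P+(y_i-k_0P)$, and the task follows a $(b,\delta)$-walk.
\end{proof}

It remains to find a residue $z$ for which the carriers fill the hours of $H$ and use no other hours.

\begin{lemma}\label{lem:sound}
If $D(M)$ has a schedule with period $T$, then $\Phi_M$ has a satisfying assignment with period $T$.
\end{lemma}

\begin{proof}
Normalize the schedule by Lemma~\ref{lem:order}. All days of a carrier are congruent modulo $S$. Let $n_e(z)$ be the number of carriers of type $e$ whose days are congruent to $z$, and put
\[
\Lambda(z)=\sum_{e\in E} w_e\,\frac{n_e(z)}{b_e}.
\]
There are $Gb_e$ carriers of type $e$, so $\sum_z\Lambda(z)=Gw$.

We first show that $\Lambda(z)$ is a multiple of $1/12$. Consider the $N$ cells $(z,y)$, $y\in[N]$, and measure the density of a set of times in units of one cell. Labels and fillers occupy whole cells. A tie is visited either on all days congruent to $z$ or on none of them, so it takes three units or none. Each carrier counted by $n_e(z)$ takes $3/b_e$ units. Every time is occupied, so
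\[
3\sum_{e\in E} n_e(z)/b_e\quad\text{is an integer between $0$ and $N$.}
\]
For $e\ne*$ we have $b_e\in\{1,4\}$, so $n_e(z)/b_e$ is a multiple of $1/4$. It follows that $n_*(z)/b_*$ is a multiple of $1/12$, and hence so is $\Lambda(z)$. We also obtain $\Lambda(z)\le Nw$.

Call $z$ \emph{clean} if every cell $(z,y)$ with $y\notin H$ is occupied by a label. The labels of such a $y$ miss only one residue modulo $s_y$. Thus at most $SN/s$ residues $z$ are not clean. Also, $G/S=\prod_y(1-2/s_y)\ge1-2N/s$.

Suppose that $\Lambda(z)<w$ for every clean $z$. Then $\Lambda(z)\le w-1/12$ for every clean $z$, and
\[
\Bigl(1-\frac{2N}{s}\Bigr)w\ \le\ \frac1S\sum_z\Lambda(z)\ \le\ w-\frac1{12}+\frac{N^2w}{s}.
\]
This gives $1/12\le3N^2w/s=3/40$, a contradiction.

So some clean $z$ has $\Lambda(z)\ge w$. Its carriers use only hours in $H$. Under the inverse of~\eqref{eq:scale}, they become disjoint walks with types in $E$ and load $\Lambda(z)$. A time shift by $PST$ preserves the schedule and shifts these walks by $3T$ days. Lemma~\ref{lem:walks}(2) now gives the required assignment.
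\end{proof}

Theorem~\ref{thm:simulation} follows from Lemmas~\ref{lem:delay}, \ref{lem:formula}, \ref{lem:complete} and~\ref{lem:sound}.

\subsubsection{Proof of Lemma~\ref{lem:rigid}}\label{subsubsec:rigid}

A moving task can be visited less often than its rate only if its heights keep rising. The heavy walls prevent this, unless one of them is visited early. We show that an early visit costs more than all moving tasks together can gain from it. This is why there are two kinds of walls: the heavy walls have a short deadline, while the light walls make the moving tasks sparse.

Call a time $t$ a \emph{defect} if a heavy wall is visited at $t$ and its next visit comes before $t+P_0$. Let $\Omega$ be the number of defects in one period. In a period, the gaps of each heavy wall sum to $T$. The heavy walls therefore have at least
\begin{equation}\label{eq:heavy}
(P_0-N)\,\frac{T}{P_0}+\frac{\Omega}{P_0}
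\end{equation}
visits per period.

\begin{claim}\label{claim:barrier}
If two visits $t_i<t_j$ of a moving task lie in an interval $J$ without defects, then $y_j-y_i<P_0$.
\end{claim}

\begin{claimproof}
Every moving task has $b\ge4$. If $J$ contains fewer than $P_0$ times, then $y_j-y_i<3P_0-4P<0$.

Otherwise, each heavy wall is visited among the first $P_0$ times of $J$, and then exactly every $P_0$ steps within $J$. So the heavy walls fill $P_0-N$ residue classes modulo $P_0$ throughout $J$. A height is congruent modulo $P_0$ to three times the time of its visit, and $3$ is invertible modulo $P_0$. Hence the heights of the visits in $J$ avoid $P_0-N\ge N\Delta$ residues modulo $P_0$.

The other $N$ residues split the avoided ones into at most $N$ runs, so some run has at least $\Delta$ consecutive residues. A copy of this run begins at an integer $u$ with $y_i<u\le y_i+P_0$. The heights rise by at most $\Delta$ per step, so they cannot jump over it. Thus $y_j<u$.
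\end{claimproof}

Let a moving task with parameters $(b,\delta)$ have $v$ visits per period. In one period its height changes by $3T-vbP$. We claim that
\begin{equation}\label{eq:drift}
3T-vbP\le2P_0\Omega .
\end{equation}
If $\Omega=0$, Claim~\ref{claim:barrier} bounds the rise over any number of periods by $P_0$, so the left-hand side is at most $0$. If $\Omega>0$, the defects split the remaining times into at most $\Omega$ intervals per period. The height rises by less than $P_0$ within each interval. At most $\Omega$ steps per period lead from one interval to another, and each rises by at most $\Delta\le P_0$. This proves~\eqref{eq:drift}.

By~\eqref{eq:drift}, the number of visits of a moving task per period is at least its rate times $T-P_0\Omega$. For a rigid task, it is at least its rate times $T$. We add these bounds over all tasks, using~\eqref{eq:heavy} for the heavy walls. By Observation~\ref{obs:rates} and $q\ge2NP_0$,
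\[
T\ \ge\ T+\frac{\Omega}{P_0}-\frac NP\cdot P_0\Omega\ \ge\ T+\frac{\Omega}{2P_0}.
\]
Hence $\Omega=0$, and the number of visits of every task is exactly its rate times $T$.

For a rigid task, this means that every gap equals the deadline, which proves part~1. For a moving task, it means that $3T=vbP$, so the heights are periodic. Claim~\ref{claim:barrier} now gives $y_j-y_i<P_0$ for all $i<j$, and by periodicity for all $i$ and $j$. This proves part~2. \qed

\section{Hardness relative to the number of distinct numbers}\label{sec:results}

\begin{theorem}\label{thm:main}
There is a finite multiset $D_0$ for which the following problem is $\mathrm{EXPSPACE}$-complete: given $m$ and $a$ in binary, decide whether $D_0$ together with $m$ tasks of deadline $a$ is schedulable. In particular, \PWS\ in the compact encoding is $\mathrm{EXPSPACE}$-complete, even for a constant number of distinct deadlines.
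\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:holte}. For hardness, fix a language $L\subseteq\{0,1\}^*$ that is decidable in space $O(2^n)$, such that every language in EXPSPACE reduces to $L$ in polynomial time and every language in ESPACE reduces to $L$ in linear time. The usual padded acceptance problem for Turing machines is such a language.

For $\xi\in\{0,1\}^n$, let $x(\xi)$ be the odd number with binary expansion $1\xi1$, and put
\[
M(\xi)=2^{n+2}\,x(\xi).
\]
Since $M(\xi)>2^n$, there is an automaton $\A$ that accepts exactly the numbers $M(\xi)$ with $\xi\in L$. Apply Theorem~\ref{thm:simulation} to $\A$.

If $\xi\in L$, then $D(M(\xi))$ is schedulable. Conversely, suppose that $D(M(\xi))$ is schedulable. It has a periodic schedule, so $M(\xi)/M(\xi')$ is an odd integer for some $\xi'\in L$. Comparing powers of two gives $|\xi'|=|\xi|$. Then $x(\xi)$ and $x(\xi')$ have the same number of bits, so their ratio is less than $2$. Hence $\xi=\xi'\in L$.

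The numbers $m$ and $a$ have $O(n)$ bits and can be computed from $\xi$ in polynomial time.
\end{proof}

By the space hierarchy theorem, the problem of Theorem~\ref{thm:main} is not in PSPACE, and hence not in P or NP.

Now let $p$ be one more than the number of distinct deadlines in $D_0$. Up to reordering, there are only polynomially many unary instances of each length with $p$ distinct deadlines. By Mahaney's theorem~\cite{Mahaney}, this case cannot be NP-hard unless $\mathrm{P}=\mathrm{NP}$. We can nevertheless say exactly when it is tractable.

\begin{corollary}\label{cor:xp}
\PWS\ with unary input and at most $p$ distinct deadlines is in $\mathrm{P}$ if and only if $\mathrm{E}=\mathrm{ESPACE}$. Hence, unless $\mathrm{E}=\mathrm{ESPACE}$, there is no FPT or XP algorithm for \PWS\ parameterized by the number of numbers, in either the explicit or the unary encoding.
\end{corollary}

\begin{proof}
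The unary encoding of $D(M(\xi))$ has length $2^{O(|\xi|)}$. A polynomial-time algorithm would therefore put $L$, and with it all of ESPACE, in E.

Conversely, the compact version is in ESPACE by Theorem~\ref{thm:holte}. A unary instance of length $n$ with at most $p$ distinct deadlines has a compact encoding of length $O(\log n)$. If $\mathrm{E}=\mathrm{ESPACE}$, it can be decided in time $2^{O(\log n)}$.
\end{proof}

\begin{corollary}\label{cor:kv}
Unless $\mathrm{E}=\mathrm{ESPACE}$, \kV\ with at most $p$ distinct deadlines has no algorithm that runs in time polynomial in $n$, $\max D$ and $\log k$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:finite} with $k=1+\prod_id_i$, and then Corollary~\ref{cor:xp}.
\end{proof}

For two distinct deadlines, one inequality describes all schedulable instances~\cite{Holte92}. The next corollary shows that, in general, no algorithm can even settle the instances along a line.

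\begin{corollary}\label{cor:undec}
Given $D_0,m_0,m_1,a_0,a_1$, define $D(M)$ as in Theorem~\ref{thm:simulation}. It is undecidable whether $D(M)$ is schedulable for all $M\ge1$. It is also undecidable whether $D(M)$ is schedulable for some $M\ge1$.
\end{corollary}

\begin{proof}
Given a Turing machine, let $\A$ accept $d$ exactly when the machine does not halt within $d$ steps on the empty input. If the machine never halts, every $D(M)$ is schedulable. If it halts, then $D(2^j)$ is not schedulable for large $j$, because $2^j/d$ is an odd integer only for $d=2^j$.

With the opposite acceptance condition, some $D(M)$ is schedulable if and only if the machine halts.
\end{proof}

\begin{corollary}\label{cor:period}
There is an infinite family of schedulable instances with $n$ tasks and $O(1)$ distinct deadlines, all of value $O(n)$, in which every periodic schedule has period $2^{\Omega(n)}$.
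\end{corollary}

\begin{proof}
Let $\A$ accept every input, and let $M$ be a power of two. Then $D(M)$ is schedulable and has $\Theta(M)$ tasks. By Theorem~\ref{thm:simulation}, every period is at least $2^M$.
\end{proof}

\section{The \PWC\ problem}\label{sec:covering}

\begin{definition}[\PWC~\cite{Covering}]
Given positive integers $d_1,\dots,d_n$, decide whether one can assign a task to every time so that task $i$ is visited \emph{at most} once in every $d_i$ consecutive times.
\end{definition}

Record for each task $i$ the time since its last visit, capped at $d_i$. Schedules are then the infinite walks in a finite graph, so Theorem~\ref{thm:holte} also holds for covering.

\begin{theorem}\label{thm:covering}
Theorems~\ref{thm:simulation} and~\ref{thm:main} and Corollaries~\ref{cor:xp}, \ref{cor:undec} and~\ref{cor:period} also hold for \PWC.
\end{theorem}

\begin{proof}
We reverse the direction of the hours. Choose $P_0\equiv1\pmod3$, and identify the slot $(k,y)$ with the time $(kP-y)/3$. Give a moving task with parameters $(b,\delta)$ the number $(bP-\delta)/3$, and define its heights by $y_i=ibP-3t_i$.

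A $(b,\delta)$-walk is again feasible for such a task, and~\eqref{eq:heights} holds with $-3t_i$ in place of $3t_i$. The proofs of Lemmas~\ref{lem:complete}, \ref{lem:order} and~\ref{lem:sound} apply with this change of sign. Only Lemma~\ref{lem:rigid} needs a new count.

Call a time $t$ a \emph{defect} if some heavy wall has no visit among the times $t-P_0+1,\dots,t$. Let $\Omega$ be the number of defects per period. Each visit of a heavy wall lies in $P_0$ such windows, and no window contains two visits of the same wall. So the heavy walls have at most $(P_0-N)T/P_0-\Omega/P_0$ visits per period.

Claim~\ref{claim:barrier} still holds. An interval with fewer than $P_0$ times contains at most one visit of each moving task. In any other interval without defects, every heavy wall is visited exactly every $P_0$ steps, and the same barrier argument applies.

If $\Omega>0$, regard each defect as an interval of its own. This gives at most $2\Omega$ intervals per period. The argument for~\eqref{eq:drift} then shows that a moving task with $v$ visits per period satisfies $vbP-3T\le4P_0\Omega$. This also holds when $\Omega=0$ or $v=0$. So the number of its visits is at most its rate times $T+\frac43P_0\Omega$. For a rigid task, the number of visits is at most its rate times $T$. Adding these bounds gives
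\[
T\ \le\ T-\frac{\Omega}{P_0}+\frac NP\cdot\frac43P_0\Omega\ \le\ T-\frac{\Omega}{3P_0}.
\]
Thus $\Omega=0$, and every task is visited exactly at its rate. Lemma~\ref{lem:rigid} follows as before.
\end{proof}

\section{Conclusion}

A fixed set of tasks, together with many copies of a single further task, can simulate an arbitrary space-bounded computation. The number of tasks and the number of distinct deadlines therefore behave very differently as parameters. The first gives an FPT algorithm~\cite{GSW}, while a constant value of the second already captures the full complexity of the compact problem.

The most natural open question is where the hardness begins. Two distinct deadlines are easy, and our constant $p$ is enormous. We do not know the complexity of the compact problem for three distinct deadlines.

A second question concerns the finite versions. Corollary~\ref{cor:kv} needs a very large $k$, so the conjecture of~\cite{Source} that \twoV\ is FPT by the number of numbers remains open. It would be interesting to know whether \kV\ is in XP for this parameter for every fixed $k$.

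\end{document}
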